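\documentclass{iopart}
\begin{document}

\title{Exactly solvable brane-world cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I give exact solutions for the scalar, vector and tensor perturbations of an evolving brane-world in five-dimensional vacuum Einstein gravity. Gravitational waves about a non-static Friedmann-Robertson-Walker brane are separable if and only if the bulk has no black hole and the inverse square of the brane surface density is linear in the square of the scale factor. If such a brane is driven by a canonical scalar field, then the coupled field and bulk metric perturbations separate too, for any spatial curvature. The family contains a model in which inflation starts from de Sitter expansion at an arbitrary energy and comes to an end. I solve it on all scales, with no slow-roll or low-energy approximation, in terms of a complete and discrete tower of modes that never mix.
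\end{abstract}

\section{Motivation}

If our universe is a brane in five-dimensional anti-de Sitter spacetime, as Randall and Sundrum proposed~\cite{RS}, then its perturbations obey a wave equation with a moving boundary. The equation is easy to solve, but the boundary condition couples the solutions to one another. In his review of string-inspired cosmology, Wands~\cite{Wands} identified this as the obstacle to quantitative predictions. He stated that with a vacuum bulk the equations separate in brane-based coordinates only for de Sitter, anti-de Sitter or Minkowski branes. For a de Sitter brane one finds a graviton zero-mode and a continuum of massive modes~\cite{GS,LMW}.

Later work has accepted this restriction, which is correct in Gaussian normal coordinates~\cite{ELMW}. Evolving branes have been treated by low-energy expansions~\cite{ELMW,BM} or numerically~\cite{HKT,Seahra,HK,CHKS}, and recent applications still rely on a de Sitter background or on approximations to the brane-bulk coupling~\cite{Aoki,ABS}. Koyama and Takahashi~\cite{KT} found a solvable model by putting the inflaton in the bulk. For an inflaton on the brane, Koyama, Mizuno and Wands~\cite{KMW} noted that no exact solution was available beyond de Sitter. The closest result I know is that of Koyama {\it et al}~\cite{KMRWH}, who kept the inflaton's coupling to the bulk, approximated the background by de Sitter, and obtained the spectrum to first order in slow-roll.

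Here I show that the restriction disappears once other brane-based coordinates are allowed. Section~\ref{which} finds all the non-static Friedmann-Robertson-Walker (FRW) branes whose tensor perturbations separate. Section~\ref{scalar} shows that on the same branes the scalar perturbations of an inflaton separate, with their full gravitational back-reaction. Section~\ref{inflation} gives the complete solution of the resulting inflation model. To my knowledge this is the first exact mode decomposition for a brane of varying density in a vacuum bulk.

\section{Brane-world perturbations}

\subsection{Background}

I set the anti-de Sitter radius to one and write $\kappa^2$ for the five-dimensional gravitational coupling. The bulk is
\begin{equation}
\label{bulk}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_K^2\,,\qquad f=K+r^2-\frac{M}{r^2}\,,
\end{equation}
where $K$ is the spatial curvature and $M$ the black hole mass parameter. I call the $(t,r)$ surface the orbit plane. A $Z_2$-symmetric brane lies at $r=a(\tau)$, and a dot denotes a derivative with respect to its proper time $\tau$.

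The brane carries matter with density $\rho$, pressure $P$ and velocity $u^A$, without anisotropic stress or vorticity. Its total surface density, tension included, is $\sigma>0$. In terms of
\[
s=\frac{\kappa^2\sigma}{6}\,,\qquad \mu=\frac{\kappa^2(\rho+P)}{6}\,,
\]
the junction condition fixes the extrinsic curvature to be
\begin{equation}
\label{junction}
{\cal K}_{AB}=-s\,\gamma_{AB}-3\mu\,u_Au_B\,.
\end{equation}
Here $\gamma_{AB}$ is the induced metric, and the unit normal, denoted by $\perp$, points into the bulk. The background obeys~\cite{BDEL}
\begin{equation}
\label{Friedmann}
H^2+\frac{f(a)}{a^2}=s^2\,,\qquad \dot s=-3H\mu\,.
\end{equation}

\subsection{Master equations}

Expand the perturbations in spatial harmonics with Laplacian eigenvalue $-k^2$. I omit the exceptional harmonics, which have $k^2(k^2-3K)=0$ for scalars and $k^2=2K$ for vectors. Mukohyama~\cite{Mukohyama} and Kodama, Ishibashi and Seto~\cite{KIS} showed that for $M=0$ each type of metric perturbation is obtained by differentiating one master variable. All three master equations can be written on the orbit plane as
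\begin{equation}
\label{master}
r^{-n}\nabla^a\left(r^n\nabla_aX\right)=\frac{\tilde k^2}{r^2}X\,,
\end{equation}
with the following data.
\begin{center}
\begin{tabular}{lccl}
 & $n$ & $\tilde k^2$ & condition at the brane\\
\hline
tensor & $3$ & $k^2+2K$ & $\partial_\perp X=0$\\
vector & $-3$ & $k^2-2K$ & $X=0$\\
scalar & $-1$ & $k^2$ & Eqs.~(\ref{bc}) and (\ref{density}) below
\end{tabular}
\end{center}
For tensors $X$ is the gravitational wave amplitude, and the equation and boundary condition also hold for $M\neq0$. For scalars I use a component of the bulk Weyl tensor,
\[
X=-r^4C_{u\perp u\perp}=\frac{k^2(k^2-3K)}{3r}\,\Omega\,,
\]
where $\Omega$ is the usual master variable. This component is invariant under boosts of the orbit plane, so it is defined throughout the bulk.

\subsection{Brane-bulk coupling}

The scalar boundary conditions are given for $K=0$ by Cardoso {\it et al}~\cite{CHKS}. I need them for any $K$, and they can be derived quickly by Penrose's device of spin-lowering~\cite{PR}.

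If $\epsilon$ is the area form of the orbit plane, then $\nabla_A(r\epsilon_{BC})=g_{AB}\xi_C-g_{AC}\xi_B$ with $\xi_C=\epsilon_{BC}\nabla^Br$. The Bianchi identities and the tracelessness of the Weyl tensor then make ${\cal F}_{AB}=rC_{ABu\perp}$ closed and divergence-free. Maxwell's equations for its flux, $X=-r^3{\cal F}_{u\perp}$, reduce to Eq.~(\ref{master}) with $n=-1$.

Let $\delta s$ be the perturbation on comoving slices and put $D=a^3\delta s$. The matter has acceleration $A_i=-\partial_i(\mu-s)/\mu$, so Codazzi's equation and Eq.~(\ref{junction}) give
\[
C_{uiu\perp}=3\mu A_i-\partial_i(s-3\mu)=2\,\partial_i\delta s\,.
\]
Gauss's law, $\nabla^B{\cal F}_{uB}=0$, evaluated at the brane is therefore
\begin{equation}
\label{bc}
\partial_\perp X=-\frac{2k^2}{a}D\,.
\end{equation}

The curvature of the brane follows from Gauss's equation~\cite{SMS}:
\begin{equation}
\label{Gauss}
R_{uu}=3-3s(s-3\mu)+\frac{X}{a^4}\,,\qquad G_{uu}=3(s^2-1)+\frac{X}{a^4}\,.
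\end{equation}
Define the sound speed by $\delta P=c_s^2\delta\rho$ on comoving slices, so that $c_s=1$ for a canonical scalar field. The lapse perturbation is $-c_s^2\delta s/\mu$. Energy conservation and the Raychaudhuri equation for the expansion $\Theta$ become
\begin{eqnarray*}
\dot D=-\mu a^3\delta\Theta\,,\\
\delta\dot\Theta+2H\delta\Theta=\left[\frac{(k^2-3K)c_s^2}{\mu a^2}-3(s+3\mu)\right]\delta s-\frac{X}{a^4}\,.
\end{eqnarray*}
Eliminating $\delta\Theta$ gives
\begin{equation}
\label{density}
\frac{d}{d\tau}\left(\frac{\dot D}{\mu a}\right)+\left[\frac{(k^2-3K)c_s^2}{\mu a^3}-\frac{3(s+3\mu)}{a}\right]D=\frac{X}{a^2}\,.
\end{equation}
For $K=0$, Eqs.~(\ref{bc}) and (\ref{density}) are equivalent to Eqs.~(28) and (33) of Ref.~\cite{CHKS}.

\section{Which branes are separable?}
\label{which}

Consider coordinates $(\theta,y)$ on the orbit plane, with a segment of the brane at $y=0$, and a nowhere-vanishing function $R(\theta,y)$, all independent of $k$. I call the tensor problem {\em separable} if these can be chosen so that, for at least two values of $k^2$:
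\begin{enumerate}
\item the wave operator acting on $\psi=X/R$ is, up to a non-vanishing factor, the sum of an ordinary differential operator in $\theta$ and one in $y$;
\item the boundary condition is $\partial_y\psi={\rm constant}\times\psi$.
\end{enumerate}

{\em For a brane segment on which $a$ is not constant, the tensor problem is separable if and only if $M=0$ and}
\begin{equation}
\label{conic}
\frac{1}{s^2}=b+ca^2
\end{equation}
{\em for some constants $b$ and $c$.}

The maximally symmetric branes are those with $c=0$. By Eq.~(\ref{Friedmann}), condition (\ref{conic}) implies
\begin{equation}
\label{mu}
3\mu=ca^2s^3\,,
\end{equation}
so the branes with $c>0$ obey the null energy condition. For $K=0$ the Poincar\'e coordinate $z=1/r$ of the brane satisfies $(dz/dt)^2=1-b-c/z^2$, which makes $z^2$ a polynomial in $t$ of degree at most two. I will therefore refer to solutions of Eq.~(\ref{conic}) with $M=0$ as {\em conic branes}.

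\subsection{Necessity}

A separated operator has no mixed derivative. After reparameterising $\theta$ and $y$ individually, its principal part is $-\partial_\theta^2+\partial_y^2$ and the orbit metric is $\Sigma(-d\theta^2+dy^2)$, with $y$ increasing into the bulk.

The first-derivative terms separate only if $Rr^{3/2}$ is a function of $\theta$ times a function of $y$. Absorbing these factors into $\psi$ preserves (i) and (ii), so I can take $\psi=r^{3/2}X$. Equation~(\ref{master}) becomes
\[
(-\partial_\theta^2+\partial_y^2)\psi=N\left(k^2+\frac{11K}{4}+\frac34U\right)\psi\,,
\]
where
\[
N=\frac{\Sigma}{r^2}\,,\qquad U=5r^2+\frac{3M}{r^2}\,.
\]
Since this separates for two values of $k^2$, both $N$ and $NU$ are sums of a function of $\theta$ and a function of $y$. In particular $\partial_yN$ and $\partial_y(NU)$ are constant along the brane.

At the brane Eq.~(\ref{junction}) reads
\[
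\partial_y\ln r=-s\sqrt\Sigma\,,\qquad \partial_y\ln\sqrt\Sigma=-(s-3\mu)\sqrt\Sigma\,.
\]
The boundary condition is $\partial_y\psi=\frac32(\partial_y\ln r)\psi$, so (ii) requires $s\sqrt\Sigma$ to be constant. A common rescaling of $\theta$ and $y$ sets this constant to one. Then
\[
\partial_yN=\frac{6\mu}{a^2s^3}\equiv2c
\]
is constant. Energy conservation gives $d(s^{-2})/d\tau=2cHa^2$, whose integral is Eq.~(\ref{conic}).

It follows that $N=c+b/a^2$ on the brane, and hence
\[
\partial_y(NU)=2cU-\left(c+\frac{b}{a^2}\right)a\frac{dU}{da}
=-10b+6M\left(\frac{2c}{a^2}+\frac{b}{a^4}\right).
\]
This must stay constant while $a$ varies. Since $b$ and $c$ cannot both vanish, $M=0$.

\subsection{Confocal coordinates}

Conversely, take a conic brane and define $d\theta=s\,d\tau$ and $e=1-b-cK$. A prime will denote the derivative of a function with respect to its own argument. The background equations become
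\begin{equation}
\label{aeq}
a'^2=-ca^4+ea^2-bK\,,\qquad a''=-2ca^3+ea\,.
\end{equation}
Define $w(y)$ by $w''=2bw^3+ew$ with $w(0)=1$ and $w'(0)=-1$, so that $w'^2=bw^4+ew^2+cK$. Then the bulk near the brane is
\begin{equation}
\label{confocal}
ds^2=\left(bw^2+ca^2\right)\left(-d\theta^2+dy^2\right)+a^2w^2\,d\Omega_K^2\,.
\end{equation}

To check this, put $r=aw$ and $\Sigma=bw^2+ca^2$. On the orbit plane,
\[
(\nabla r)^2=\frac{a^2w'^2-w^2a'^2}{\Sigma}=K+r^2\,,\qquad
\nabla^2r=\frac{aw''-wa''}{\Sigma}=2r\,.
\]
Hence the one-form $*dr/(K+r^2)$ is closed. Calling it $dt$ brings the metric to the form (\ref{bulk}) with $M=0$, away from the coordinate horizon $f=0$. The surface $y=0$ has $r=a$, proper time $\tau$ and $\partial_\perp\ln r=-s$, so it is the given brane. These coordinates are a Lorentzian form of the classical confocal coordinates on spaces of constant curvature~\cite{Kalnins}.

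We now have $\Sigma/r^2=b/a^2+c/w^2$. For every $n$, therefore, Eq.~(\ref{master}) has product solutions $X=T(\theta)Y(y)$ with
\begin{eqnarray}
\label{Tgen}
a^{-n}(a^nT')'+\frac{b\tilde k^2}{a^2}T=-\Lambda T\,,\\
\label{Ygen}
-w^{-n}(w^nY')'+\frac{c\tilde k^2}{w^2}Y=\Lambda Y\,.
\end{eqnarray}
The tensor boundary condition is $Y'(0)=0$, which completes the proof. The vector problem also separates, with $Y(0)=0$.

For $c\neq0$ the proper distance between surfaces of constant $y$ depends on time. This is why the solutions are not seen in Gaussian normal coordinates.

\section{Scalar perturbations}
\label{scalar}

The scalar boundary condition is itself an evolution equation, with time-dependent coefficients, and there is no freedom left in the background with which to simplify it. Nevertheless it separates.

{\em On a conic brane with $c\neq0$, and for any $K$, the coupled equations (\ref{master}), (\ref{bc}) and (\ref{density}) have non-zero solutions $X=T(\theta)Y(y)$ if and only if $c_s^2=1+\alpha a^2s^2$ for a constant $\alpha$. They then reduce to Eqs.~(\ref{Tgen}) and (\ref{Ygen}) with}
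\begin{equation}
\label{scalarbc}
\left[\Lambda+2(1-b)-(c+\alpha)(k^2-3K)\right]Y'(0)=\frac23\,ck^2\,Y(0)\,.
\end{equation}
A canonical scalar field is the case $\alpha=0$.

To derive this, let $G=\partial_yX$ at the brane and define
\[
J=\frac{1}{as}=\sqrt{c+\frac{b}{a^2}}\,,\qquad LG=a\left(\frac{G'}{a}\right)'.
\]
Then $d/d\tau=(aJ)^{-1}d/d\theta$ and $\mu a=c/(3J^3)$, and Eq.~(\ref{bc}) gives $D=-G/(2k^2J)$. Substituting into Eq.~(\ref{density}) and multiplying by $-2k^2ca^2/3$, we obtain
\begin{equation}
\label{Geq}
LG+\left[(k^2-3K)c_s^2J^2-\frac{LJ}{J}-v-v^2\right]G=-\frac23\,ck^2X\,,
\end{equation}
where $v=c/J^2$.

It remains to evaluate $LJ/J$. Differentiating $J'=-ba'/(a^3J)$ and using $b/(aJ)^2=1-v$ gives
\[
\frac{LJ}{J}=(1-v)\left[(3+v)\frac{a'^2}{a^2}-\frac{a''}{a}\right].
\]
Equations~(\ref{aeq}) can be rewritten as
\[
\frac{a'^2}{a^2}=1-J^2(a^2+K)\,,\qquad \frac{a''}{a}=1-c(a^2+K)-a^2J^2\,,
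\]
so the square bracket equals $2+v-J^2(2a^2+3K)$. Hence
\[
\frac{LJ}{J}+v+v^2=2(1-b)-\frac{3bK}{a^2}\,.
\]
All the terms in $v$ cancel from Eq.~(\ref{Geq}). Writing $\alpha=(c_s^2-1)J^2$, we are left with
\begin{equation}
\label{Gsep}
\fl\left(L+\frac{bk^2}{a^2}\right)G+\left[(c+\alpha)(k^2-3K)-2(1-b)\right]G=-\frac23\,ck^2X\,.
\end{equation}

The first operator is exactly the one in the bulk time equation (\ref{Tgen}) with $n=-1$. For a product solution it gives $-\Lambda G$, and Eq.~(\ref{scalarbc}) follows. If $\alpha$ is not constant, that equation forces $Y'(0)=Y(0)=0$ and hence $Y=0$. This proves the statement.

\section{Exact brane-world inflation}
\label{inflation}

\subsection{The model}

Take $K=0$, $0<b<1$ and $c>0$. Introduce positive constants $\chi_0$ and $d$ by
\[
H_0=\sinh\chi_0\,,\quad s_0=\cosh\chi_0\,,\quad b=\frac{1}{s_0^2}\,,\quad c=\frac{d^2H_0^4}{s_0^2}\,,
\]
and rescale the coordinates to $\vartheta=\theta\tanh\chi_0$ and $\chi=\chi_0+y\tanh\chi_0$. The transformation to Poincar\'e coordinates is then
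\begin{equation}
t\pm z=d\sinh(\vartheta\pm\chi)\,.
\end{equation}
This is a particular choice among the null reparameterisations used by Koyama and Soda~\cite{KS}. Since sinh is one-to-one and onto, the region $\chi\geq\chi_0$ covers the whole bulk side of the brane in the Poincar\'e patch.

We have $w=H_0/\sinh\chi$ and, writing $W=\cosh^2\vartheta+H_0^2$,
\begin{equation}
\label{background}
\fl a=\frac{1}{dH_0\cosh\vartheta}\,,\quad
H=-\frac{H_0\sinh\vartheta}{\sqrt W}\,,\quad
s=\frac{s_0\cosh\vartheta}{\sqrt W}\,,\quad
\mu=\frac{s_0H_0^2\cosh\vartheta}{3W^{3/2}}\,.
\end{equation}
Conformal time on the brane obeys $\eta'(\vartheta)=d\sqrt W$. The universe starts at $\vartheta=-\infty$ in de Sitter expansion with an arbitrary Hubble rate $H_0$. The slow-roll parameter is $-\dot H/H^2=s_0^2\coth^2\vartheta/W$, so inflation ends when $\sinh^2\vartheta=s_0$. The expansion turns round at $\vartheta=0$.

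With the Randall-Sundrum tension $6/\kappa^2$, this history is produced by a canonical inflaton with
\begin{equation}
\label{potential}
\phi'^2=\frac{2s_0}{\kappa^2\sqrt W\cosh\vartheta}\,,\qquad
V=\frac{6}{\kappa^2}\left(s-1-\frac{\mu}{2}\right).
\end{equation}
The field is monotonic, so these equations define $V(\phi)$, and its equation of motion follows from energy conservation. At early times $\dot\phi\propto a$, which means that it rolls off a maximum with $d^2V/d\phi^2=-4H_0^2$. For $H_0\ll1$ the potential tends to
\[
V=\frac{H_0^2}{\kappa^2}\left[1-2\cos\left(\sqrt2\,\kappa\phi\right)\right],
\]
one of the four-dimensional constant-roll potentials of Motohashi, Starobinsky and Yokoyama~\cite{MSY}.

\subsection{Mode spectrum}

Put $q=kd>0$ and $\lambda=\Lambda\coth^2\chi_0$. The mode equations are
\begin{eqnarray}
\label{Teq}
T''-n\tanh\vartheta\,T'+\left(q^2\cosh^2\vartheta+\lambda\right)T=0\,,\\
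\label{Yeq}
-Y''+n\coth\chi\,Y'+q^2\sinh^2\chi\,Y=\lambda Y\,.
\end{eqnarray}
At $\chi_0$ we have $Y'=0$ for tensors, $Y=0$ for vectors and, for scalars,
\begin{equation}
\label{flatbc}
\left(\lambda+2-q^2H_0^2\right)Y'=\beta Y\,,\qquad \beta=\frac23\,q^2H_0s_0\,.
\end{equation}

The solutions are spheroidal wave functions~\cite{DLMF}. With $m=(n+1)/2$, both $T/\cosh^m\vartheta$ as a function of $\zeta=i\sinh\vartheta$, and $Y/\sinh^m\chi$ as a function of $\zeta=\cosh\chi$, satisfy
\[
\fl\frac{d}{d\zeta}\left[(1-\zeta^2)\frac{dS}{d\zeta}\right]
+\left[m(m-1)-\lambda-q^2(1-\zeta^2)-\frac{m^2}{1-\zeta^2}\right]S=0\,.
\]
The eigenvalues are fixed by applying the brane condition to the solution that decays at large $\chi$.

{\em In each sector the eigenvalues form a discrete sequence $\lambda_0<\lambda_1<\ldots$ tending to infinity, and the modes are complete and orthogonal in a positive norm. The general finite-energy solution obeying the junction conditions is}
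\begin{equation}
\label{general}
X=\sum_{j=0}^\infty T_j(\vartheta)\,Y_j(\chi)\,,
\end{equation}
{\em where each $T_j$ independently solves Eq.~(\ref{Teq}) with $\lambda=\lambda_j$.}

Because $\lambda$ appears in Eq.~(\ref{flatbc}), I follow Walter and Fulton~\cite{Walter,Fulton} and add a boundary component $Z$ to the function $Y$. With weight $\varrho=\sinh^{-n}\chi$, define a norm and a quadratic form by
\begin{eqnarray}
\label{norm}
\fl\|(Y,Z)\|^2=\int_{\chi_0}^\infty\varrho\,Y^2d\chi+H_0\beta Z^2\,,\\
\fl E=\int_{\chi_0}^\infty\varrho\left(Y'^2+q^2\sinh^2\chi\,Y^2\right)d\chi
+H_0\beta\left[2Y(\chi_0)Z+(q^2H_0^2-2)Z^2\right].\nonumber
\end{eqnarray}
The $Z$ terms are present only for scalars, and for vectors the domain is restricted to $Y(\chi_0)=0$.

Varying $E-\lambda\|\cdot\|^2$ gives Eq.~(\ref{Yeq}), and for tensors the condition $Y'(\chi_0)=0$. For scalars it gives
\[
Y'(\chi_0)=\beta Z\,,\qquad Y(\chi_0)+(q^2H_0^2-2)Z=\lambda Z\,,
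\]
which together are Eq.~(\ref{flatbc}). By Eq.~(\ref{bc}), $Z$ represents the inflaton's density perturbation.

The value $Y(\chi_0)^2$ is bounded by a multiple of the integral in $E$, and $2|YZ|\leq\varepsilon Y^2+Z^2/\varepsilon$ for any $\varepsilon>0$. Thus $E$ is closed and bounded below, and defines a self-adjoint operator ${\cal A}$. On any set where $E$ and the norm are bounded, the part of the squared norm coming from $\chi>\chi_1$ is uniformly $O(\sinh^{-2}\chi_1)$. Together with Rellich's theorem on $[\chi_0,\chi_1]$, this shows that ${\cal A}$ has compact resolvent. It therefore has an orthonormal basis of eigenvectors. The eigenvalues are simple, since the brane condition fixes $Y$ up to scale.

Finally, the full evolution equations, including Eq.~(\ref{Gsep}) for scalars, are
\[
\left(\partial_\vartheta^2-n\tanh\vartheta\,\partial_\vartheta+q^2\cosh^2\vartheta+{\cal A}\right)X=0\,.
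\]
As ${\cal A}$ is independent of time, projecting onto its eigenvectors proves Eq.~(\ref{general}). From now on the $Y_j$ have unit norm.

\subsection{Light modes}

When $Z=0$ we have $E>q^2H_0^2\|\cdot\|^2$. Every eigenvalue therefore exceeds $q^2H_0^2$, with at most one exception in the scalar sector. This exception exists. The trial vector $(0,Z)$ has Rayleigh quotient $q^2H_0^2-2$, and adding a small $Y$ with $Y(\chi_0)Z<0$ lowers it. So the lowest scalar mode has $\Delta\equiv q^2H_0^2-\lambda_0>2$.

For this mode, multiply Eq.~(\ref{Yeq}) by $Y\sinh\chi$ and integrate:
\begin{equation}
\label{estimate}
\fl -H_0\,Y(\chi_0)Y'(\chi_0)>\int_{\chi_0}^\infty\sinh\chi\left(Y'^2+\Delta Y^2\right)d\chi\geq H_0\sqrt\Delta\,Y(\chi_0)^2\,.
\end{equation}
Using Eq.~(\ref{flatbc}) we find, for all wavelengths and energies,
\begin{equation}
\label{bound}
0<(\Delta-2)\sqrt\Delta<\beta\,.
\end{equation}

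On small scales this gives $\Delta=O(q^{4/3})$. The coefficient of $T$ in Eq.~(\ref{Teq}) is then positive for every mode, so there is no gradient instability. On large scales it gives $\lambda_0=-2+O(q^2)$. The first inequality in (\ref{estimate}) also bounds the ratio of the bulk term to the brane term in the norm by $(\Delta-2)/\Delta$. Hence as $q\to0$ the mode becomes a pure inflaton fluctuation, with
\begin{equation}
\label{scalarnorm}
Y_0'(\chi_0)^2=\frac{\beta}{H_0}\left[1+O(q^2)\right].
\end{equation}

The lowest tensor mode is the continuation of the graviton zero-mode to an evolving brane. Let $I_p=\int_{\chi_0}^\infty\sinh^{-p}\chi\,d\chi$, so that
\[
I_1={\rm arsinh}\frac{1}{H_0}\,,\qquad I_3=\frac{1}{2H_0^2F^2}\,,\qquad F^{-2}=s_0-H_0^2I_1\,.
\]
Here $F$ is the de Sitter enhancement factor of Langlois, Maartens and Wands~\cite{LMW}. A constant trial function gives
\begin{equation}
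q^2H_0^2<\lambda_0<q^2I_1/I_3\,.
\end{equation}
Since $-\varrho'\geq3\varrho$, an integration by parts gives $\|Y_0-Y_0(\chi_0)\|\leq\frac23\|Y_0'\|\leq\frac23\sqrt{\lambda_0}$. Thus $Y_0$ tends to the constant $I_3^{-1/2}$ as $q\to0$. Fatou's lemma applied to $E/q^2$ then shows that $\lambda_0/q^2\to I_1/I_3$.

In cosmic time, the amplitude $h$ of this mode on the brane obeys the exact closed equation
\begin{equation}
\label{graviton}
\fl\ddot h+\left(3H-\frac{\dot\sigma}{\sigma}\right)\dot h+c_T^2\frac{k^2}{a^2}h=0\,,\qquad
c_T^2=1+\frac{3(\rho+P)}{\sigma}\left(\frac{\lambda_0}{q^2H_0^2}-1\right).
\end{equation}
This differs from general relativity in two ways. The effective squared Planck mass varies as $1/\sigma$. Also $c_T>1$ for every $k$, as one might expect from the existence of shortcuts through the bulk~\cite{Ishihara,CL}. At long wavelengths the last bracket tends to $2F^2I_1-1$.

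\subsection{Vacuum fluctuations}

To quantise the modes we need the overall normalisation of the action, which is fixed by its bulk Einstein-Hilbert part. For a tensor of unit polarisation and for a scalar, the kinetic terms are respectively
\[
\frac{1}{4\kappa^2d^3}\int\frac{\|\partial_\vartheta X\|^2}{\cosh^3\vartheta}\,d\vartheta\,,\qquad
\frac{3d}{2\kappa^2k^4}\int\cosh\vartheta\,\|\partial_\vartheta X\|^2\,d\vartheta\,.
\]
I have taken the scalar coefficient from the bulk term of the conserved Wronskian in Ref.~\cite{KMRWH}, their Eq.~(2.42). The $Z$ term in Eq.~(\ref{norm}) then gives the inflaton the kinetic term $a^4(\partial_\eta\delta\rho)^2/(2k^2\dot\phi^2)$. This agrees with the brane term of that Wronskian, which is an independent check on $\beta$. Both terms are positive, so there is no ghost.

The Bunch-Davies vacuum selects the solution ${\cal T}_j$ of Eq.~(\ref{Teq}) with
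\[
{\cal T}_j\to\frac{\cosh^{m-1}\vartheta}{\sqrt{2q}}\,\exp(-iq\sinh\vartheta)\qquad{\rm as}\quad\vartheta\to-\infty\,.
\]
The normalised mode functions are $T_j=(2\kappa^2d^3)^{1/2}{\cal T}_j$ for tensors and $T_j=(\kappa^2k^4/3d)^{1/2}{\cal T}_j$ for scalars.

The comoving curvature perturbation ${\cal R}$ follows from Eq.~(\ref{Gauss}) and the constraint $G_{uu}=\Theta^2/3+2k^2{\cal R}/a^2$:
\[
k^2{\cal R}=\frac{3sD}{a}+\frac{H\dot D}{\mu a}+\frac{X}{2a^2}\,.
\]
For a single mode, Eq.~(\ref{bc}) gives $D=-Y'(\chi_0)T/(2k^2d\sqrt W)$. Inserting the background (\ref{background}), we get
\[
k^2{\cal R}=\frac{3H_0\cosh^2\vartheta}{2k^2s_0}\left[Y'(\chi_0)\left(\tanh\vartheta\,T'-T\right)+\frac{\beta}{2}Y(\chi_0)T\right].
\]
With Eq.~(\ref{flatbc}), the contributions of the $j$th modes to the power spectra on the brane are therefore
\begin{eqnarray}
\label{PT}
\fl{\cal P}_T^{(j)}=\frac{2\kappa^2q^3}{\pi^2}\,Y_j(\chi_0)^2\,|{\cal T}_j|^2\,,\\
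\label{PR}
\fl{\cal P}_{\cal R}^{(j)}=\frac{3\kappa^2H_0^2}{8\pi^2s_0^2\,q}\,Y_j'(\chi_0)^2\cosh^4\vartheta
\left|\tanh\vartheta\,{\cal T}_j'+\frac{\lambda_j-q^2H_0^2}{2}\,{\cal T}_j\right|^2.
\end{eqnarray}
These are exact for all $k$, all $H_0$ and all times. I quote the modes individually because the equal-time sum needs a short-distance regulator, as it does for any five-dimensional field evaluated on a surface.

Known results can be recovered as a check. Modes with $q\ll1$ leave the horizon while the brane is still close to de Sitter. For the lowest tensor and scalar modes $m(m-1)-\lambda_0\to2$, so at early times Eq.~(\ref{Teq}) gives
\[
{\cal T}_0\simeq\frac{\cosh^{m-1}\vartheta}{\sqrt{2q}}\left(1+\frac{i}{x}\right)\exp(ix)\,,\qquad x=-q\sinh\vartheta\,.
\]
Matching at $x\ll1$ onto the $q=0$ solutions gives ${\cal T}_0\simeq i/\sqrt{2q^3}$ for tensors and
\[
{\cal T}_0\simeq\frac{3i}{\sqrt{2q^3}}\left[1+\sinh\vartheta\left(\frac{\pi}{2}+\arctan\sinh\vartheta\right)\right]
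\]
for scalars. The operator $\tanh\vartheta\,\partial_\vartheta-1$ turns the square bracket into $-1/\cosh^2\vartheta$, so ${\cal R}$ is conserved. Using Eq.~(\ref{scalarnorm}) for scalars and $Y_0^2\to1/I_3$ for tensors, we obtain at leading order
\[
{\cal P}_T^{(0)}\simeq\frac{2\kappa^2H_0^2F^2}{\pi^2}\,,\qquad
{\cal P}_{\cal R}^{(0)}\simeq\frac{9\kappa^2H_0^2}{8\pi^2s_0\,q^2}\,.
\]
The first is the de Sitter result of Ref.~\cite{LMW}. The second is $(H/\dot\phi)^2$ times the spectrum $9(H_0/2\pi)^2(aH_0/k)^2$ of a test field with squared mass $-4H_0^2$.

\section{Conclusions}

Maximal symmetry is not needed to solve for brane-world perturbations. The non-static FRW branes with separable gravitational waves are exactly the conic branes of Eq.~(\ref{conic}). When a scalar field drives them, their scalar and vector perturbations separate as well. For general spatial curvature I have shown this in a neighbourhood of the brane. For the flat inflationary model the solution covers the whole Poincar\'e region, and the Kaluza-Klein continuum is replaced by a complete discrete tower. Its lowest members are an inflaton mode and a graviton mode, each obeying its own closed equation on the brane.

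The model is not a fit to observations. Its scalar spectrum is strongly red, and it recollapses unless the potential is changed after inflation, although by causality such a change leaves the earlier solution exact. Nor can the method be extended to a Randall-Sundrum brane filled with radiation or dust. There $s-1$ is a negative power of $a$, which is incompatible with Eq.~(\ref{conic}), so no coordinates separate the problem in the sense of Section~\ref{which}.

Those cosmologies will continue to need numerical or approximate methods. Such methods can now be tested against an exact solution in which the density evolves, slow-roll fails and the inflaton is strongly mixed with five-dimensional gravity.

\end{document}
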